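\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ca}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mi}{\operatorname{mid}}

\title[Maximal curves over $\F_{81}$]
{The genus spectrum of maximal curves over $\F_{81}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the genera of all maximal curves over $\F_{81}$ by
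excluding the four undecided values $5$, $7$, $10$ and $11$. This
answers a question of Arakelian, Tafazolian and Torres. The main tool
is an alternating trilinear form on the kernel of the Cartier operator
in characteristic three. In genus seven it constrains the base loci of
two linear systems in incompatible ways. In genus five it reduces the
canonical model to an explicit list of intersections of three quadrics,
each of which is excluded by an elliptic quotient. No computer
calculation is used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A smooth, projective, geometrically irreducible curve $C$ of genus $g$
over $\F_{q^2}$ is maximal when it attains the Hasse--Weil bound, that
is, when
\[
 \#C(\F_{q^2})=q^2+1+2gq.
\]
The genus spectrum $\mathcal M(q^2)$ is the set of genera of such
curves. It was determined for $q\le5$ by Garcia, Stichtenoth and
Xing~\cite{GSX}, for $q=7$ by Arakelian, Tafazolian and
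Torres~\cite{ATT} using~\cite{KH}, and for $q=8$ by Almeida Filho,
Tafazolian and Vieira~\cite{ATV}.

Here we settle the first open case, $q=9$. The examples of~\cite{GSX}
and the genus bound of Korchm\'aros--Torres~\cite{KT2} give
\begin{equation}\label{eq:known}
 \{0,1,2,3,4,6,8,9,12,16,36\}\subseteq\mathcal M(81)
 \subseteq\{0,1,\ldots,12\}\cup\{16,36\};
\end{equation}
see~\cite[Proposition~4.1(3)]{ATT}. Whether $5,7,10,11$ occur is asked
in~\cite[Remark~4.4(2)]{ATT}. The gap in the spectrum found by
Tafazolian~\cite[Theorem~1.2]{Taf} requires $3\nmid q$, and for $q=9$
the large-genus classifications of~\cite{BMN,MW} concern only $g\ge12$.

\begin{theorem}\label{thm:main}
No maximal curve over $\F_{81}$ has genus $5$, $7$, $10$ or $11$. Hence
\[
 \mathcal M(81)=\{0,1,2,3,4,6,8,9,12,16,36\}.
\]
\end{theorem}

For a maximal curve over $\F_{81}$, Frobenius and Verschiebung satisfy
\begin{equation}\label{eq:FV}
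 \im F^2=\im V^2\qquad\text{on }H^1_{\mathrm{dR}}(C).
\end{equation}
This strengthens the relation $\Ca^2=0$ for the Cartier operator, due
to Garcia and Tafazolian~\cite[Theorem~3.3]{GT}. In genus five, which
is the hardest case, we show that~\eqref{eq:FV} leaves at most three
nonhyperelliptic curves.

\begin{theorem}\label{thm:structural}
Let $C$ be a nonhyperelliptic curve of genus five over an algebraically
closed field of characteristic three, satisfying~\eqref{eq:FV}. In
suitable coordinates $u_1,u_2,w_1,w_2,y$, its canonical model is cut
out by $w_1w_2=u_1u_2+y^2$ and one of the following pairs of equations:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $w_1^2+u_1w_2+yu_2=w_2^2-u_2w_1+yu_1=0$;
\item $\alpha w_1^2+u_1w_2+u_2^2=\alpha w_2^2-u_2w_1+u_1^2=0$,
      where $\alpha^2=-1$.
\end{enumerate}
\end{theorem}

In characteristic three the Wronskian of two exact regular
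differentials is the cube of a regular differential. Pairing this cube
root with a third exact differential gives an alternating form. In
genus five, the form singles out a hyperplane section of the canonical
curve. We embed that section in a curve of bidegree $(2,2)$, which must
be reducible by Hasse's bound over $\F_3$. This determines the
canonical quadrics modulo the hyperplane. Their remaining coefficients
come from adjunction and the coefficient formula for the Hasse--Witt
matrix. That formula is used to normalize canonical quadrics in
characteristic two in~\cite{ATV}.

Section~\ref{sec:prelim} introduces the trilinear form and the other
tools. Genera ten and eleven are handled in Section~\ref{sec:three},
and genus seven in Section~\ref{sec:seven}.
Sections~\ref{sec:section} and~\ref{sec:normal} prove
Theorem~\ref{thm:structural}, and Section~\ref{sec:application}
completes the proof of Theorem~\ref{thm:main}. The polynomial
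expansions are written out in Appendix~\ref{app:coeff}.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $k$ of characteristic three.
We write $K$ for the canonical class of $C$ and $J$ for its Jacobian.
Given a formal local parameter $t$, we identify a pluridifferential
with its coefficient, and a prime denotes $d/dt$.

\subsection{Cartier and a trilinear form}

Put
\[
 \Omega=H^0(C,K),\qquad N=\ker(\Ca|_\Omega),\qquad W=\Ca(\Omega).
\]
Locally $\Ca(\omega)^3=-\omega''$. So $N$, the space of exact regular
differentials, consists of the forms with no term $t^{3n+2}$. In
particular, a multiple zero of such a form has order at least three.

We represent classes in $H^1(C,\OO_C)$ by polar parts, paired with
$\Omega$ by residues. On this space $\ker F=W^\perp$ and
$\im F=N^\perp$; see~\cite{Serre}. If $s=df\in N$, the polar part of
$f$ at each point $P$ is a cube $\phi_P^3$. Sending $s$ to the class of
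$(\phi_P)$ is a semilinear bijection $\delta:N\to\ker F$. Put
\[
 \beta(s,\omega)=\langle\delta s,\omega\rangle=\sum_P\Res_P(\phi_P\omega),
 \qquad s\in N,\ \omega\in\Omega.
\]
Then
\begin{equation}\label{eq:beta-kernel}
 \beta(N,\omega)=0\iff\omega\in W.
\end{equation}

For $s_1,s_2\in N$, the Wronskian is a regular cubic differential with
derivative zero. Hence there is a unique $\{s_1,s_2\}\in\Omega$ with
\[
 \{s_1,s_2\}^3=s_1s_2'-s_2s_1'.
\]
Up to sign, this is Raynaud's pairing on locally exact
differentials~\cite[Section~4]{Ray}. For nonzero $s_1,s_2$, it vanishes
exactly when $s_2/s_1$ is a cube. Note that
\begin{equation}\label{eq:primitive}
 (s_1^2s_2)'=s_1\{s_1,s_2\}^3.
\end{equation}

\begin{lemma}\label{lem:alternating}
The trilinear form $T(s_1,s_2,s_3)=\beta(s_1,\{s_2,s_3\})^3$ on $N$ is
alternating.
\end{lemma}
\begin{proof}
It suffices to show that $\beta(s_1,\omega)=0$ for
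$\omega=\{s_1,s_2\}$. Write $s_1=df$. By~\eqref{eq:primitive}, the
cubic differential $f\omega^3-s_1^2s_2$ has derivative zero, so it is
the cube of a rational differential $\xi$. At every point,
$\xi-\phi_P\omega$ is regular. Now apply the residue theorem to $\xi$.
\end{proof}

An alternating trilinear form on a space of dimension four has a
nonzero kernel. If $s$ is in the kernel of $T$, then
$\{s,N\}\subseteq W$ by~\eqref{eq:beta-kernel}.

\begin{lemma}\label{lem:FV}
If $C$ satisfies~\eqref{eq:FV}, then $W\subseteq N$ and
$\delta W=N^\perp$. In particular, $\beta(W,\omega)=0$ if and only if
$\omega\in N$.
\end{lemma}
\begin{proof}
We use the description of $H^1_{\mathrm{dR}}$ in~\cite[Section~5]{Oda}.
The operator $V$ has image $\Omega$ and restricts to $\Ca$, so
$\im V^2=W$. The operator $F$ factors through an injection
$j:H^1(C,\OO_C)\to H^1_{\mathrm{dR}}$ with image $\ker V$, and
$j(\delta s)=\pm s$. Thus~\eqref{eq:FV} reads $W=j(N^\perp)$, which
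gives the assertions.
\end{proof}

\subsection{Two formulas for intersections of quadrics}

For a nonhyperelliptic curve of genus five, the quadrics containing the
canonical model form a space of dimension three. They cut out the curve
unless it is trigonal, in which case they cut out a smooth cubic
scroll~\cite{SD}. Suppose that $C\subset\PP^4$ is given by
$Q_0=Q_1=Q_2=0$ in a basis $X_0,\ldots,X_4$ of $\Omega$. By adjunction,
\begin{equation}\label{eq:adjunction}
 X_iX_j'-X_jX_i'=\pm\kappa_1
 \det\bigl(\partial Q_a/\partial X_b\bigr)_{b\ne i,j}
\end{equation}
for a constant $\kappa_1\ne0$. The transpose of the Hasse--Witt formula
in~\cite[Appendix~B]{KH} is
\begin{equation}\label{eq:HW}
 \Ca(X_i)^3=\kappa_2\sum_j
 \Bigl([X_0^2\cdots X_4^2X_j^3]\;X_i(Q_0Q_1Q_2)^2\Bigr)X_j^3,
\end{equation}
where $\kappa_2\ne0$ and square brackets extract a coefficient.

\subsection{Maximal curves}

Let $C/\F_{81}$ be maximal, with Frobenius morphism $\pi$. Then $\pi$
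acts on $J$ as $-9$. Hence $J(\F_{81})=J[10]$, and $J(k)$ has no point
of order three. Fix $P_0\in C(\F_{81})$ and put $L=10P_0$. By the
embedding theorem of Korchm\'aros--Torres~\cite{KT1}, there are
independent sections $h_i\in H^0(C,L)$ which embed $C$ and for which
\begin{equation}\label{eq:fundamental}
 H_P=\sum_i h_i(P)^9h_i\quad\text{has divisor}\quad 9P+\pi P
\end{equation}
for every geometric point $P$. In particular, $L$ is very ample and
$\sum h_i^{10}=0$. The number $h^0(L)-1$ is the Frobenius dimension.
If $g\ge5$, then $\#C(\F_{81})>2\cdot82$, so $C$ is not hyperelliptic.

\begin{lemma}\label{lem:maximal}
A maximal curve over $\F_{81}$ satisfies~\eqref{eq:FV}, and $F^2=0$ on
the Witt vector cohomology $H^1(C,\mathbb W_2\OO_C)$.
\end{lemma}
\begin{proof}
On the first crystalline cohomology $\mathbb D$ of $C/\F_{81}$ we have
$F^4=-9=-F^2V^2$. Hence $F^2\mathbb D=V^2\mathbb D$, and this persists
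over $k$. It remains to use $H^1_{\mathrm{dR}}=\mathbb D/3\mathbb D$
and $H^1(C,\mathbb W_2\OO_C)=\mathbb D/V^2\mathbb D$;
see~\cite[Chapter~II]{Ill}.
\end{proof}

\section{The case of Frobenius dimension three}\label{sec:three}

The inequality $g\ge11$ below is the usual St\"ohr--Voloch estimate;
compare~\cite[Proposition~3.1]{ATT}. The new point is that equality is
impossible.

\begin{proposition}\label{prop:three}
If $C/\F_{81}$ is maximal, $h^0(L)=4$ and $3\nmid g$, then $g>11$.
\end{proposition}
\begin{proof}
A smooth plane curve is linearly normal, so $h=(h_0,\ldots,h_3)$ embeds
$C$ in $\PP^3$. The Gauss map $h\wedge h'$ is given by sections of
$K+2L$ with no common zero. If $h\wedge h'\wedge h''=0$, this map is
inseparable and three divides $\deg(K+2L)=2g+18$, contrary to the
hypothesis. So $h\wedge h'\wedge h''$ is a nonzero vector of sections
of $3K+3L$. The nowhere vanishing vector $(h_i^9)$ is orthogonal to
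$h,h',h''$. The ratio of these two vectors is therefore a nonzero
section of $3K-6L$, which has degree $6g-66$. Thus $g\ge11$.

Suppose that $g=11$. Then $3K\sim6L$, hence $K\sim2L$. Consider the
symmetric matrix of differentials
\[
 M=\bigl(\Ca(h_ih_j)\bigr)_{0\le i,j\le3}.
\]
Its entries lie in $W\subseteq N$, so $M''=0$. Applying $\Ca$ to
$\sum_i h_i^9h_ih_j=0$ gives $Mv=0$, where $v=(h_i^3)$. Hence $M'v=0$
as well. Since $h\wedge h'\wedge h''\ne0$, the $h_i$ span the
three-dimensional $k(C)^3$-space of rational sections of $L$. The
pairing $\Ca(ab)$ is nondegenerate on that space, so $M$ has generic
rank three.

For a symmetric matrix $X$ with $Xv=0$, write its adjugate as
$\Delta(X)vv^t$. Locally $\Delta(X)$ is a principal minor divided by a
unit $h_i^6$. Using a local parameter and a local frame of $L$, expand
\[
 \Delta(\lambda M+M')=c_0\lambda^3+c_1\lambda^2+c_2\lambda+c_3.
\]
From $M''=0$ we get $c_0'=c_1$, $c_1'=2c_2$ and $c_3'=0$. Now $c_0$
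represents a nonzero global section of the cube of the trivial bundle
$K-2L$, so it is the cube of a unit. Hence $c_1=c_2=0$, and the
polynomial equals $c_0(\lambda-\nu)^3$ for a regular function $\nu$.

Thus $\nabla(a\,dt)=(a'+\nu a)\,dt^2$ is the only local connection on
$K$ for which $\nabla M$ has rank at most two. By uniqueness these
connections glue. For a nonzero rational differential $\omega$, the
form $\nabla\omega/\omega$ has residue $\ord_P\omega$ at each $P$. The
residue theorem gives $\deg K=20=0$ in $k$, which is false.
\end{proof}

\section{The case of genus seven}\label{sec:seven}

Throughout this section, $C/\F_{81}$ is assumed maximal of genus seven.
Riemann--Roch and Proposition~\ref{prop:three} give $h^0(L)\ge5$. So
$K\sim L+D$ with $D$ effective of degree two, and $h^0(L)=5$ because
$C$ is not hyperelliptic. As $L$ is very ample, Riemann--Roch gives
\begin{equation}\label{eq:DPQ}
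 h^0(D+P+Q)=1\qquad\text{for all }P,Q.
\end{equation}
In particular, $C$ has no nonconstant function of degree at most three.
By~\eqref{eq:fundamental},
\begin{equation}\label{eq:9P}
 h^0(9P)=h^0(L-\pi P)=4,\qquad h^0(K-8P)=h^0(D+P+\pi P)=1.
\end{equation}
Let $\sigma_D$ be a section with divisor $D$. A regular differential of
order at least eight at $P$ is thus a multiple of
$\omega_P=\sigma_DH_P$, whose divisor is $D+9P+\pi P$.

\begin{lemma}\label{lem:bracket}
If $s_1,s_2\in N$ are independent, then $\{s_1,s_2\}\ne0$.
\end{lemma}
\begin{proof}
Over a finite field the canonical class is twice a rational
class~\cite[Chapter~XIII, Theorem~13]{Weil}. As in~\cite{BMN}, we
combine this with $J(\F_{81})=J[10]$. It gives $5K\sim6L$, that is,
$K\sim6D$. If $s_2/s_1=\phi^3$, then $\phi$ has degree exactly four and
its polar divisor $A$ satisfies $3A\sim K$. Hence $A\sim2D$, contrary
to~\eqref{eq:DPQ}.
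\end{proof}

Let $u_j$ be a basis of $W$; note that $\dim W\le3$ since
$W\subseteq N$. Expressing each $\Ca(\sigma_Dh_i)$ in this basis, we
find sections $g_j\in H^0(C,L)$ such that
\[
 \Ca(\omega_P)=\sum_j g_j(P)^3u_j,\qquad \sum_jg_j^3u_j=0.
\]
The second identity comes from $\sum h_i^9\cdot\sigma_Dh_i=0$. The
$g_j$ are not all zero, because some $\omega_P$ has a zero of order
congruent to two modulo three. Indeed, take $P$ general if $D$ is
nonreduced, and take $\pi P$ in $D$ otherwise. By
Lemma~\ref{lem:bracket}, the relation $\sum g_j^3u_j=0$ needs at least
three terms. Hence $\dim W=3$ and $\dim N=4$.

Differentiation gives $\sum g_j^3u_j'=0$, so
\[
 \bigl(\{u_2,u_3\}:\{u_3,u_1\}:\{u_1,u_2\}\bigr)=(g_1:g_2:g_3).
\]
Let $B_0$ and $B_1$ be the divisors of common zeros of the left and
right triples. Since $\deg K=12$ and $\deg L=10$,
\begin{equation}\label{eq:base}
 \deg B_0=\deg B_1+2.
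\end{equation}
A point $P$ lies in $B_1$ exactly when $\omega_P$ is exact.

The system $W$ has no base point. At such a point $t^{-1}$ would lie in
$W^\perp=\ker F$, giving a function of degree three. So at any point
$P$ we may choose $t$ with $v_0=dt\in W$. Then $\{v_0,v\}^3=v'$. If
$P\in B_0$, it follows that no form in $W$ has a linear term.

\begin{lemma}\label{lem:reduced}
The divisor $B_0$ is reduced.
\end{lemma}
\begin{proof}
Choose $y\ne0$ in the kernel of $T$, with $y\in W$ if $T=0$. By
Lemma~\ref{lem:bracket}, the map $\vartheta=\{y,\cdot\}:N\to W$ has
kernel $ky$, so it is onto. A multiple zero of $y$ would be a base
point of $W$; thus all zeros of $y$ are simple. If $y=\vartheta s$,
then $y^3=ys'-sy'$ shows that $s$ vanishes at all of them, whence
$s\in ky$ and $y=0$. Therefore $y\notin W$ and $T\ne0$. It follows that
$\vartheta$ is bijective on $W$ and $T|_W\ne0$.
By~\eqref{eq:beta-kernel},
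\begin{equation}\label{eq:notW}
 \{v_1,v_2\}\notin W\qquad\text{for independent }v_1,v_2\in W.
\end{equation}

Let $P\in B_0$, and let $W_P\subset W$ be the two-dimensional space of
forms vanishing at $P$. Let $n\ge1$ be maximal such that all of them
have order at least $3n$. Then $\vartheta W_P=W_P$, so
$\vartheta v_0$ does not vanish at $P$. This says that $y'$ is a unit.
Each $v\in W_P$ can therefore be written as $a^3y+b^3$ with
$a,b\in k[[t]]$, and
\[
 v'=a^3y',\qquad \vartheta v=b\,\vartheta v_0,\qquad
 \{v_0,v\}=-a\,\vartheta v_0.
\]
Hence $\ord a\ge n$ and $\ord b\ge3n$. If $\ord a>n$, then
$\ord v\ge3n+3$. So $W_P$ has a basis $v_1,v_2$ with $\ord a_1=n$ and
$\ord a_2>n$, and the multiplicity of $P$ in $B_0$ is at most $n$.

If $n\ge2$, then both $v_2$ and
$\{v_1,v_2\}=(a_1b_2-a_2b_1)\,\vartheta v_0$ have order at least eight.
They are proportional by~\eqref{eq:9P}, contrary to~\eqref{eq:notW}.
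\end{proof}

\begin{lemma}\label{lem:support}
If $P\in B_0$, then $P\in B_1$ or $D=2P$.
\end{lemma}
\begin{proof}
All functions constructed here are regular away from $P$. Since
$t^{-2}\in W^\perp=\ker F$, there is a function $f_6=t^{-6}+O(t)$. By
Lemma~\ref{lem:maximal}, the Witt vector $(t^{-9},0)=F^2(t^{-1},0)$ is
the polar part of a Witt vector of functions. The addition law of
$\mathbb W_2$ then gives functions
\[
 f_9=t^{-9}+\epsilon,\qquad
 \Psi=t^{-18}\epsilon+t^{-9}\epsilon^2+O(1),\qquad \epsilon\in tk[[t]].
\]
The form $df_9$ is regular. It is nonzero, as there is no function of
degree three. Moreover $\delta(df_9)=F(t^{-1})$ lies in $N^\perp$, so
$df_9\in W$ by Lemma~\ref{lem:FV}. Hence
$\epsilon=c_1t+c_3t^3+O(t^4)$. Put $f=f_6^3-f_9^2$. Then
\[
 f=t^{-9}\epsilon-\epsilon^2+O(t^3),\qquad
 \Psi-ff_9=t^{-9}\epsilon^2+O(t^{-6}).
\]
If $c_1\ne0$, then $6,7,8,9$ are all pole orders at $P$, contrary
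to~\eqref{eq:9P}. So $c_1=0$, and
\[
 f-c_3f_6=t^{-9}(\epsilon-c_3t^3)+O(1)
\]
has pole order at most five.

If this function has no pole, then $df_9$ has order at least eight.
Thus $\omega_P$ is exact and $P\in B_1$. Otherwise the pole order is
four or five. The semigroup $\langle4,6,9\rangle$ has only six gaps, so
the order is five. The gaps of $\langle5,6,9\rangle$ are
$1,2,3,4,7,8,13$, and these must be the seven gaps at $P$. Some regular
differential therefore has divisor $12P$. It is a multiple of
$\omega_P$, so $D=2P$.
\end{proof}

\begin{proposition}\label{prop:seven}
No curve of genus seven is maximal over $\F_{81}$.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:reduced} and~\ref{lem:support} give
$\deg B_0\le\deg B_1+1$, contrary to~\eqref{eq:base}.
\end{proof}

\section{A distinguished hyperplane section in genus five}\label{sec:section}

In this section and the next, $C/k$ is nonhyperelliptic of genus five
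and satisfies~\eqref{eq:FV}.

\begin{lemma}\label{lem:basis}
We have $\dim N=3$ and $\dim W=2$. For any basis $u_1,u_2$ of $W$, the
form $y=\{u_1,u_2\}$ lies in $N$. With $w_i=\{y,u_i\}$, the forms
$u_1,u_2,y,w_1,w_2$ are a basis of $\Omega$, and
$\beta(u_1,w_2)\ne0$. The pencil $W$ has no base point, and
\begin{equation}\label{eq:quartic}
 u_1w_2^3-u_2w_1^3=y^4.
\end{equation}
\end{lemma}
\begin{proof}
Since $W\subseteq N$, we have $\dim N\ge3$. In characteristic three,
$\Ca=0$ forces $g\le3$ by~\cite[Theorem~1.1]{Ek}, so $\dim N\le4$.
Independent elements of $N$ have nonzero bracket, since otherwise their
ratio is the cube of a function of degree at most two. If $\dim N=4$, a
nonzero $s$ in the kernel of $T$ would give a three-dimensional
subspace $\{s,N\}$ of the line $W$. Hence $\dim N=3$.

Every element of $\bigwedge^2N$ is decomposable, so the brackets form a
three-dimensional space $\{N,N\}$. It is not contained in $W$, and thus
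$T\ne0$. Lemma~\ref{lem:alternating} gives $\beta(W,y)=0$ and
$\beta(N,y)\ne0$. Hence $y\in N\setminus W$. The matrix with entries
$\beta(u_i,w_j)=T(u_i,y,u_j)^{1/3}$ is alternating and nonzero, while
$\beta(W,N)=0$. So $w_1,w_2$ are independent modulo $N$. A common zero
of $u_1,u_2$ would be a zero of $y$, then of $w_1,w_2$, and so of all
of $\Omega$. Finally, \eqref{eq:quartic} follows by expanding the
Wronskians.
\end{proof}

Note that $\{N,N\}=\langle y,w_1,w_2\rangle$. Let $Z$ be the divisor of
$y$. It does not depend on the basis of $W$. The function $x=u_2/u_1$
has degree eight and $dx=y^3/u_1^2$. Its ramification index is
therefore at least three at each point of $Z$, and a fiber of $x$
contains at most two points of $Z$.

Fix $u\in W$ with no zero on $Z$, and use at each point of $Z$ a
parameter with $dt=u$. Put $\psi=\{y,u\}$, so that $\psi^3=-y'$. At a
simple point of $Z$, the form $\psi$ does not vanish. At a multiple
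point $P$, take $u_1=u$ and $u_2(P)=0$. Then $y,y',u_2$ have order at
least three, and $w_2^3=y^4-u_2y'$ gives $\ord w_2\ge2$. Since the
canonical map is an immersion, $w_1=\psi$ has a simple zero. So $P$ has
multiplicity three or four in $Z$.

\subsection{The residue pairing}

Let $\cA=H^0(Z,\OO_Z)$, an algebra of dimension eight. We restrict
pluridifferentials to $\cA$ after dividing by powers of $u$. Each
$u_i'$ is a constant multiple of $y^3$, so there is a unique
$z_i\in\cA$ with $u_i\equiv z_i^3\pmod{y^3}$. Then
$w_i^3\equiv\psi^3z_i^3\pmod{y^3}$, and in $\cA$ we have
\[
 u_i=z_i^3,\qquad w_i=\psi z_i.
\]
Some linear form in $z_1,z_2$ equals one. Changes of basis of $W$
induce all linear changes of $z_1,z_2$. Let $S_n$ be the space of
binary forms of degree $n$ in $z_1,z_2$. For $\phi\in S_4$, let
$\mi(\phi)$ be the coefficient of $z_1^2z_2^2$.

The functional
\[
 \lambda(a)=\sum_{P\in Z}\Res_P\frac{a\,dt}{y}
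\]
defines a nondegenerate pairing $\lambda(ab)$ on $\cA$. By the residue
theorem, $\lambda$ kills the regular quadratic differentials.
By~\eqref{eq:primitive}, the functions $u_1^2u_2/y^3$ and
$-u_1u_2^2/y^3$ are primitives of $u_1$ and $u_2$. Hence
\[
 \beta(u_1,\omega)=\lambda(z_1^2z_2\omega),\qquad
 \beta(u_2,\omega)=-\lambda(z_1z_2^2\omega).
\]
Combining $\beta(W,W)=0$ with the vanishing of $\lambda$ on $u_iu_j$,
$u_iw_j$ and $w_iw_j$, we obtain
\begin{equation}\label{eq:lambda}
 \lambda(S_6)=0,\qquad
 \lambda(\psi\phi)=\tau\mi(\phi)\quad(\phi\in S_4),\qquad
 \lambda(\psi^2S_2)=0,
\end{equation}
where $\tau=\beta(u_1,w_2)\ne0$. From $\psi^3=-y'$ we also get
\begin{equation}\label{eq:trace}
 \lambda(\psi^3a)=-\Tr_{\cA/k}(a).
\end{equation}

\begin{lemma}\label{lem:embedding}
The map $\zeta=(z_1:z_2):Z\to\PP^1$ is a closed immersion.
\end{lemma}
\begin{proof}
Otherwise $k[z_1,z_2]\subset\cA$ has dimension at most seven, so it is
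the image of $S_6$. It is then isotropic, and the scheme-theoretic
image $Z'$ of $\zeta$ has length at most four. Let $\phi\in S_4$ be an
equation of $Z'$ times linear forms with no zero on $Z'$.
By~\eqref{eq:lambda}, $\mi(\phi)=0$ in every coordinate system. Hence
$\phi$ has no root of multiplicity exactly two.

Suppose that $P$ is a multiple point of $Z$, and take $u_2(P)=0$. As
$\ord u_2\le8$, the element $z_2$ is nonzero in $\OO_{Z,P}$. So $Z'$
has length at least two, hence at least three, at $\zeta(P)$. By
isotropy, the part of $Z$ above $\zeta(P)$ has length at least six. It
has at most two points, so it contains a second multiple point $P'$.
Then $u_2$ and $y$ vanish on $3P+3P'$, and $C$ is hyperelliptic. Thus
$Z$ is reduced.

Since $\mi(\phi)=0$, the relation $\psi\phi=0$ in $\cA$ lifts to
\[
 \ell_0y+\ell_1w_1+\ell_2w_2=0,
\]
with $\ell_0\in\Omega$ and with $\ell_1,\ell_2\in W$ not both zero. Put
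$\mathbf s=(y,u_1,u_2)$. The minors of $(\mathbf s,\mathbf s')$ are
$w_1^3,w_2^3,y^3$, which have no common zero because $Z$ is reduced.
The cube of the relation therefore says that locally
\[
 (\ell_0^3,-\ell_2^3,\ell_1^3)=a\,\mathbf s'-b\,\mathbf s
\]
for unique regular $a,b$. Differentiating gives $b=a'$ and $a''=0$. By
uniqueness, the forms $a\,dt$ glue to an element $s\in N$. Then
$\ell_1=\{s,u_2\}$ and $\ell_2=-\{s,u_1\}$ lie in $W\cap\{N,N\}=0$,
which is impossible.
\end{proof}

Thus $S_n$ embeds in $\cA$ and $S_n^\perp=S_{6-n}$ for $0\le n\le6$.
By~\eqref{eq:lambda}, we have $\psi^2=G$ for some $G\in S_4$, and
$\tau\mi(G)=-8\ne0$ by~\eqref{eq:trace}. Also
$\psi z_i^3\in S_1^\perp=S_5$. So $\psi$ acts on the vector
$(z_1^3,z_2^3)$ through a matrix $M$ with entries in $S_2$, and
$\psi\operatorname{tr}M=G+\det M$ lies in $S_4=S_2^\perp$. The pairing
$\mi(ab)$ is nondegenerate on $S_2$, so $\operatorname{tr}M=0$. Hence
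there are $q_0,q_1,q_2\in S_2$ with
\begin{equation}\label{eq:psi}
 \psi z_1^3=q_0z_1^3+q_1z_2^3,\qquad
 \psi z_2^3=q_2z_1^3-q_0z_2^3,\qquad G=q_0^2+q_1q_2.
\end{equation}
Eliminating $\psi$, we see that $Z\subset\PP^1$ is defined by the
nonzero octic
\[
 R=q_2z_1^6+q_0z_1^3z_2^3-q_1z_2^6.
\]

\subsection{A curve of bidegree \texorpdfstring{$(2,2)$}{(2,2)}}

\begin{lemma}\label{lem:octic}
For a suitable basis of $W$, we have $q_0\in kz_1z_2$,
$q_1\in kz_2^2$ and $q_2\in kz_1^2$.
\end{lemma}
\begin{proof}
If $Z$ has two multiple points, place them at $z_1z_2=0$. Then
$z_1^3z_2^3$ divides $R$, so $q_1=q_2=0$. As $q_0^2=\psi^2$ vanishes at
both points, we are done. We may thus assume that $Z$ has at most one
multiple point, and so at least five points.

Let $\Gamma\subset\PP^1\times\PP^1$ be the curve of bidegree $(2,2)$
with affine equation
\[
 e(z,s)=q_2(z)+q_0(z)s-q_1(z)s^2=0,\qquad z=z_2/z_1.
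\]
It expresses that $(1,s)$ is an eigenvector of $M(z)$, so it is
independent of the coordinates when $s$ transforms like $z^3$. Its
intersection with $s=z^3$ is $Z$. For the moment take $u_1=u$, so that
$z_1=1$. By~\eqref{eq:psi}, $\psi$ equals the partial derivative $e_s$
on $Z$. The functional $\lambda$ is proportional to
$a\mapsto\sum\Res(a\,dz/R)$, since both kill $S_6$. So~\eqref{eq:trace}
gives $\psi^3=c\,dR/dz=ce_z$ on $Z$, for some $c\ne0$.

On $\Gamma$ we have $e_s^2=G(z)$ and $(ce_z)^2=\Delta(s)$, where $G$
and $c^{-2}\Delta$ are the two discriminants of $e$. The polynomial
$\Delta(z^3)-G(z)^3$ is the cube of a polynomial of degree at most
four, and it vanishes at five points. Hence
\begin{equation}\label{eq:disc}
 \Delta(z^3)=G(z)^3.
\end{equation}

Suppose that $\Gamma$ is integral. The maps $(z,e_s)$ and $(s,ce_z)$
identify it with the double covers $v^2=G(z)$ and $v^2=\Delta(s)$ of
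$\PP^1$. By~\eqref{eq:disc}, cubing the coordinates sends the first to
the second. This defines an endomorphism of $\Gamma$ of degree three,
with zero differential, which restricts to the identity on the scheme
$Z$. So $Z$ is reduced, and the endomorphism has at least eight fixed
points. If $\Gamma$ is smooth, Hasse's bound allows at most seven. If
$\Gamma$ is singular, there are at most four on the rational
normalization, and one singular point. Both cases are impossible.

Thus $e$ has a factor of degree one in $z$ or in $s$. One of $G,\Delta$
is then a square, and by~\eqref{eq:disc} both are. Write $G=q^2$. The
discriminant of $q$ is $\mi(G)\ne0$, so we may change the basis to make
the roots of $G$, and hence of $\Delta$, equal to $0,\infty$. Since
both discriminants are nonzero squares, $e$ is a product of two coprime
forms of bidegree $(1,1)$. The discriminants are the squares of their
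resultants. So the factors meet either in $(0,0)$ and
$(\infty,\infty)$, or in $(0,\infty)$ and $(\infty,0)$. The first case
would give two multiple points of $Z$. In the second, both factors lie
in $\langle1,zs\rangle$, which proves the lemma.
\end{proof}

Multiply $\psi,w_1,w_2$ by a common constant so that $G=z_1^2z_2^2$.
Write $q_0=-\alpha z_1z_2$, $q_1=-\gamma_1z_2^2$ and
$q_2=\gamma_2z_1^2$. Then
\begin{equation}\label{eq:alpha}
 \alpha^2-\gamma_1\gamma_2=1,\qquad
 R=\gamma_2z_1^8-\alpha z_1^4z_2^4+\gamma_1z_2^8.
\end{equation}
Every point of $Z$ thus has multiplicity one or four, and $Z$ is
reduced when $\gamma_1\gamma_2\ne0$. By~\eqref{eq:psi}, the quadrics
\begin{equation}\label{eq:section-quadrics}
 w_1w_2-u_1u_2,\qquad
 \alpha w_1^2+u_1w_2+\gamma_1u_2^2,\qquad
 \alpha w_2^2-u_2w_1+\gamma_2u_1^2
\end{equation}
vanish on $Z$. On $C$, each is $y$ times a regular differential. So
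they are the reductions modulo $y$ of a basis $Q_0,Q_1,Q_2$ of the
canonical quadrics.

\section{A normal form for the canonical model}\label{sec:normal}

\begin{lemma}\label{lem:trigonal}
We have $\alpha\ne0$, and $C$ is the complete intersection of
$Q_0,Q_1,Q_2$.
\end{lemma}
\begin{proof}
Suppose that $\alpha=0$. Then $Z$ is reduced, and the
quadrics~\eqref{eq:section-quadrics} contain the twisted cubic
$(w_1:u_1:u_2:w_2)=(\gamma_2:x:x^2:-\gamma_1x^3)$. Hence $C$ has a
trigonal pencil $A$, and this cubic is the section $y=0$ of the scroll.
Through the scroll, $H^0(A)$ and $H^0(K-A)$ restrict isomorphically to
the binary forms of degrees one and two on the cubic. There $u_1,u_2$
have a common quadratic factor. Consequently there is an effective
divisor $B\sim K-A$ with
\[
 H^0(K-B)=\langle s_1,s_2\rangle,\qquad s_i\in u_i+ky.
\]
At a multiple point of $B$ all of $\{N,N\}$ would vanish, which is
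impossible as $Z$ is reduced. So $B$ is reduced, and the nonzero form
$\{s_1,s_2\}$ vanishes on it. But
$\langle s_1,s_2\rangle\cap\langle y,w_1,w_2\rangle=0$. Hence
$\alpha\ne0$.

Parametrize the first quadric in~\eqref{eq:section-quadrics} by
$(w_1,w_2,u_1,u_2)=(ab,cd,ac,bd)$. The other two become
\[
 (\alpha a^2+\gamma_1d^2)b^2+ad\,c^2,\qquad
 -ad\,b^2+(\alpha d^2+\gamma_2a^2)c^2.
\]
As a linear system in $b^2,c^2$, this has nonzero determinant
$\alpha(\gamma_2a^4-\alpha a^2d^2+\gamma_1d^4)$, and its matrix does not
vanish for any $(a:d)$. So the common zero locus is finite, and the
$Q_i$ do not cut out a surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structural}]
We work in the chart $y=1$. After adding constants to $w_1,w_2$, the
equations take the form
\begin{equation}\label{eq:general}
\begin{aligned}
 Q_0&=w_1w_2-P_0,\\
 Q_1&=\alpha w_1^2+e_1w_1+A_1w_2+P_1,\\
 Q_2&=\alpha w_2^2+e_2w_2-A_2w_1+P_2.
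\end{aligned}
\end{equation}
Here $A_i=u_i+a_i$ with $a_i,e_i\in k$, and $P_0,P_1,P_2\in k[u_1,u_2]$
have degree at most two, with quadratic parts $u_1u_2$,
$\gamma_1u_2^2$ and $\gamma_2u_1^2$. The substitution
\begin{equation}\label{eq:symmetry}
 (u_1,u_2,w_1,w_2)\longmapsto(-u_2,-u_1,w_2,w_1)
\end{equation}
preserves this shape and exchanges the roles of the indices $1$ and
$2$. Put
\[
 \Phi=\alpha^2P_0^2-A_1A_2P_0-P_1P_2.
\]
It has degree at most three by~\eqref{eq:alpha}. Write
$\partial_i=\partial/\partial u_i$.

\smallskip\noindent\emph{First, $e_i=a_i=0$ and $\deg\Phi\le1$.}
By Appendix~\ref{app:coeff}, the Jacobian determinant
of~\eqref{eq:general} with respect to $u_1,w_1,w_2$ equals
$\alpha w_2^3+\Xi$ on $C$, where
\begin{equation}\label{eq:minor}
 \Xi=\partial_1\Phi+(\alpha e_2w_1+\alpha e_1w_2-e_1e_2)\partial_1P_0
 -e_2w_2^2+e_2w_2\partial_1P_1+e_1w_1\partial_1P_2.
\end{equation}
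By~\eqref{eq:adjunction} and the definition of $w_2$, this determinant
lies in $kw_2^3+k$. Take a point of $Z$ at which the differential $u_2$
does not vanish. If its multiplicity is one or four, then $w_2^3$ has a
pole of order three or nine, respectively. The quadratic polynomial
$\Xi$ has pole order at most two or eight. So $\Xi$ is constant on $C$,
and is a linear combination of $1,Q_0,Q_1,Q_2$. None of these contains
the monomial $u_2w_2$, whose coefficient in $\Xi$ is $\alpha e_1$. Hence
$e_1=0$, and by symmetry $e_2=0$.

Every nonzero combination of the $Q_i$ involves $w_1$ or $w_2$. Thus
$\partial_1\Phi$, and likewise $\partial_2\Phi$, is a constant
polynomial. So $\Phi=c_1u_1^3+c_2u_2^3$ plus terms of degree at most
one. Multiplying the expressions for $P_1$ and $P_2$ given
by~\eqref{eq:general}, we find
\begin{equation}\label{eq:Phi}
 \alpha(A_1w_2^3-A_2w_1^3)=-\Phi\qquad\text{on }C.
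\end{equation}
In the present coordinates, \eqref{eq:quartic} gives
$u_1w_2^3-u_2w_1^3\in\langle1,u_1,u_2\rangle$. Therefore
\[
 \alpha a_1w_2^3-\alpha a_2w_1^3+c_1u_1^3+c_2u_2^3
 \in\langle1,u_1,u_2\rangle.
\]
The left side is the cube of a linear form $\ell$ in $u_1,u_2,w_1,w_2$,
and its polar divisor is at most $Z$. So $\ell$ has degree at most two
as a function on $C$. It is therefore constant, and hence the zero
form. This gives $a_i=c_i=0$.

\smallskip\noindent\emph{Next, the remaining coefficients.}
Choose constants $b_i$ so that, with $u_i=x_i+b_i$,
\begin{gather*}
 P_0=x_1x_2-c,\\
 P_1=\gamma_1x_2^2+p_1x_2+d_1x_1+r_1,\qquad
 P_2=\gamma_2x_1^2+p_2x_1+d_2x_2+r_2.
\end{gather*}
If $\gamma_2=p_2=0$, the coordinate point of $x_1$ in $\PP^4$ lies on
$C$ and is singular on $Q_2$. Since $C$ is smooth, this and its
symmetric version give
\begin{equation}\label{eq:smooth}
 (\gamma_i,p_i)\ne(0,0),\qquad i=1,2.
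\end{equation}
The coefficients of $x_1^3$, $x_1^2$ and $x_1^2x_2$ in $\Phi$ vanish, so
\[
 d_1\gamma_2=0,\qquad r_1\gamma_2+d_1p_2=0,\qquad b_2+p_1\gamma_2=0.
\]
The first two equations and~\eqref{eq:smooth} give $d_1=0$. Using
symmetry and the coefficient of $x_1x_2$, we obtain $d_1=d_2=0$ and
\begin{equation}\label{eq:relations}
 b_1=-p_2\gamma_1,\qquad b_2=-p_1\gamma_2,\qquad
 (\alpha^2+1)c=b_1b_2+p_1p_2.
\end{equation}

Now apply~\eqref{eq:HW} in the basis $x_1,x_2,w_1,w_2,y$. The forms
$\Ca(w_1),\Ca(w_2)$ span $W=\langle x_1+b_1y,\,x_2+b_2y\rangle$. By
Appendix~\ref{app:coeff}, the coefficient of $w_1^3$ in $\Ca(w_1)^3$ is
$\kappa_2\alpha^3r_2$. Hence $r_2=0$, and by symmetry $r_1=0$. The
coefficient of $y^3$ is then $\kappa_2cb_1p_2(b_1+p_2\gamma_1)$, which
vanishes by~\eqref{eq:relations}. By symmetry, neither $\Ca(w_1)$ nor
$\Ca(w_2)$ involves $y$. Therefore $b_1=b_2=0$.

By~\eqref{eq:smooth} and~\eqref{eq:relations}, two cases remain. In the
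first, $\gamma_1=\gamma_2=0$ and $p_1p_2\ne0$. Then $\alpha=\pm1$ and
$c=-p_1p_2$, and we may assume $\alpha=1$ after changing the signs of
$w_1,w_2$. In the second, $p_1=p_2=0$ and $\gamma_1\gamma_2\ne0$. Here
$c\ne0$, as $C$ is not a cone. So $\alpha^2=-1$ and
$\gamma_1\gamma_2=1$. A substitution
\begin{equation}\label{eq:torus}
 (u_1,u_2,w_1,w_2)\longmapsto(\nu^3u_1,\nu^{-3}u_2,\nu w_1,\nu^{-1}w_2),
\end{equation}
together with a rescaling of $y$, brings these cases to the forms (i)
and (ii).
\end{proof}

\section{Maximal curves over \texorpdfstring{$\F_{81}$}{F81}}\label{sec:application}

\begin{proposition}\label{prop:five}
No curve of genus five is maximal over $\F_{81}$.
\end{proposition}
\begin{proof}
Let $C$ be such a curve. By Lemma~\ref{lem:maximal}, it is
geometrically one of the curves in Theorem~\ref{thm:structural}. Put
$\alpha=1$ in case (i). In both cases $\Phi=\alpha^2$, so~\eqref{eq:Phi}
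gives $u_1w_2^3-u_2w_1^3=-\alpha$ on the chart $y=1$. The functions
$m=u_1u_2$ and $n=u_1w_2^3+u_2w_1^3$ therefore define a nonconstant
morphism $\rho$ from $C$ to the smooth genus-one curve
\[
 E:\quad n^2=m^4+m+\alpha^2.
\]
This curve is defined over $\F_3$. Counting its two points at infinity,
it has seven rational points in case (i) and four in case (ii).

In case (i), we have $Z=4P+4P'$. The divisor $Z$ is defined over
$\F_{81}$, because it can be computed from a rational basis of $W$. So
$\pi$ sends $P-P'$ to $\pm(P-P')$. Since $\pi=-9$ on $J$, this class is
killed by eight or by ten. On the other hand, $m$ has no poles outside
$\{P,P'\}$, so $\rho(P)$ and $\rho(P')$ are the two points at infinity.
Their difference has order seven, a contradiction.

In case (ii), let $\pi_0$ be the $81$-power Frobenius of the displayed
model over $\F_9$. Both $\pi$ and $\pi_0$ are purely inseparable of
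degree $81$, so $\pi=\sigma\pi_0$ for an automorphism $\sigma$. The
map~\eqref{eq:symmetry}, and the map~\eqref{eq:torus} with $\nu$ of
order eight, are automorphisms defined over $\F_9$. They commute with
$\pi_0$. They also commute with $\pi$, since $\pi$ is scalar on $J$ and
automorphisms of $C$ act faithfully on $J$. Hence they commute with
$\sigma$.

The second automorphism has five distinct eigenvalues on $\Omega$, so
$\sigma$ is diagonal. By the first, on the chart $y=1$ it multiplies
both $u_i$ by some $a$ and both $w_i$ by some $b$. Preserving the
quadrics forces $a=b=\pm1$. Thus $\rho\sigma=\rho$ and
$\rho\pi=\pi_E^4\rho$, where $\pi_E$ is the Frobenius of $E/\F_3$. As
$\#E(\F_3)=4$, we have $\pi_E^2=-3$ on the Jacobian of $E$. So
$-9\rho_*=9\rho_*$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:five} and~\ref{prop:seven} exclude $g=5$ and
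$g=7$. Let $g=10$ or $11$. The series $|L|$ embeds $C$ with degree ten.
A smooth plane curve of that degree has genus $36$, and Castelnuovo's
bound gives $g\le9$ if $h^0(L)\ge5$; see~\cite[Section~2]{ATT}. Hence
$h^0(L)=4$, contrary to Proposition~\ref{prop:three}. The value of
$\mathcal M(81)$ now follows from~\eqref{eq:known}.
\end{proof}

\appendix
\section{The coefficient computations}\label{app:coeff}

We first verify~\eqref{eq:minor}. The derivatives of $(Q_0,Q_1,Q_2)$
with respect to $w_1$ and $w_2$ are
\[
 (w_2,\ e_1-\alpha w_1,\ -A_2),\qquad (w_1,\ A_1,\ e_2-\alpha w_2).
\]
On $C$, their cross product has entries
\begin{align*}
 \Delta_0&=\alpha^2P_0+A_1A_2+e_1e_2-\alpha e_2w_1-\alpha e_1w_2,\\
 \Delta_1&=\alpha w_2^2-e_2w_2-A_2w_1=e_2w_2-P_2,\\
 \Delta_2&=\alpha w_1^2-e_1w_1+A_1w_2=e_1w_1-P_1.
\end{align*}
The Jacobian determinant is
\[
 -\Delta_0\,\partial_1P_0+w_2\Delta_1+\Delta_1\,\partial_1P_1
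 +\Delta_2\,\partial_1P_2.
\]
Formula~\eqref{eq:minor} follows from
\begin{align*}
 w_2\Delta_1&=\alpha w_2^3-e_2w_2^2-A_2P_0,\\
 \partial_1\Phi&=-(\alpha^2P_0+A_1A_2)\partial_1P_0-A_2P_0-\partial_1(P_1P_2).
\end{align*}

For the Cartier coefficients, assume that $e_i=a_i=d_i=0$ and
$\deg\Phi\le1$. Then
\begin{align*}
 Q_0^2&=w_1^2w_2^2+P_0w_1w_2+P_0^2,\\
 Q_1^2&=\alpha^2w_1^4-\alpha u_1w_1^2w_2-\alpha P_1w_1^2
        +u_1^2w_2^2-u_1P_1w_2+P_1^2,\\
 Q_2^2&=\alpha^2w_2^4+\alpha u_2w_1w_2^2-\alpha P_2w_2^2
        +u_2^2w_1^2+u_2P_2w_1+P_2^2.
\end{align*}
Let $\Pi$ be their product. By~\eqref{eq:HW}, the coefficients of
$w_1^3$ and $y^3$ in $\Ca(w_1)^3/\kappa_2$ are the coefficients of
$x_1^2x_2^2$ in $[w_1^4w_2^2]\Pi$ and $[w_1w_2^2]\Pi$, respectively.

The first of these polynomials is
\begin{align*}
 [w_1^4w_2^2]\Pi
 &=u_2^2P_1^2-\alpha P_2(P_1P_2+u_1u_2P_0+\alpha^2P_0^2)\\
 &=u_2^2P_1^2+\alpha P_2\Phi+\alpha^3P_2P_0^2.
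\end{align*}
Here $P_1$ depends only on $x_2$, and $P_2$ only on $x_1$. So only the
last term contains $x_1^2x_2^2$, with coefficient $\alpha^3r_2$.

The second is
\[
 [w_1w_2^2]\Pi=\alpha u_2P_0^2P_1^2+u_1^2u_2P_0^2P_2-u_1P_0P_1P_2^2.
\]
Let $r_1=r_2=0$, so that $x_2$ divides $P_1$ and $x_1$ divides $P_2$.
Since $P_0^2=x_1^2x_2^2+cx_1x_2+c^2$, the three terms contribute $0$,
$cb_1^2p_2$ and $cb_1\gamma_1p_2^2$ to the coefficient of $x_1^2x_2^2$.
Their sum is $cb_1p_2(b_1+p_2\gamma_1)$.

\end{document}
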